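# A short proof of the RSW theorem for the critical FK-Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duminil-Copin, Hongler and Nolin proved that crossing probabilities of rectangles in the critical FK-Ising model are bounded away from 0 and 1, uniformly in the boundary conditions. We give a short, self-contained proof. It works in one rectangle with free boundary conditions and needs only three estimates on boundary spin correlations, which we prove by elementary linear algebra. The new step is a one-line recursion for the fourth moment of the number of boundary points of a cluster. It replaces the exploration-path and harmonic-measure analysis of the original proof.

## 1. Introduction

Throughout,
$$p=\frac{\sqrt2}{1+\sqrt2},\qquad t=\sqrt2-1 .$$
Let $R$ be a finite subgraph of $\mathbb Z^2$ and $\xi$ a partition of its boundary vertices. The critical FK-Ising measure $\phi^\xi_R$ gives an edge configuration $\omega$ a probability proportional to
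$$p^{\#\text{open}}(1-p)^{\#\text{closed}}\,2^{k(\omega,\xi)},$$
where $k(\omega,\xi)$ is the number of clusters after the vertices in each block of $\xi$ are identified. The free and wired measures are written $\phi^0_R$ and $\phi^1_R$. For a rectangle $R$, let $\mathcal C_v(R)$ be the event that an open path in $R$ joins the bottom side to the top side.

**Theorem 1** (Duminil-Copin, Hongler, Nolin [DHN]). *Let $0<\beta_1<\beta_2$. There are constants $0<c_-\le c_+<1$, depending only on $\beta_1$ and $\beta_2$, such that for all integers $n,m\ge1$ with $\beta_1n\le m\le\beta_2n$, the rectangle $R=\{0,\dots,n\}\times\{0,\dots,m\}$ satisfies*
$$c_-\le\phi^\xi_R(\mathcal C_v(R))\le c_+\qquad\text{for every boundary condition }\xi .$$

We deduce this from the following bound, which is explicit in the aspect ratio.

**Theorem 2.** *There is an absolute constant $c>0$ such that for all integers $w,h\ge1$, the grid $\Lambda=\{1,\dots,w\}\times\{1,\dots,h\}$ satisfies*
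$$\phi^0_\Lambda(\mathcal C_v(\Lambda))\ge c\,e^{-2\pi h/w}.$$

### Previous proofs

The difficulty in Theorem 1 is that the crossing must touch a free boundary. Crossing estimates with favourable or distant boundary conditions, such as those of [CS, BD, M], do not provide this.

The original proof [DHN] is the simplest complete one that I know. It applies the second moment method to the number $N$ of connected pairs with one vertex on the bottom side and one on the top side. Its ingredients are:

- Smirnov's fermionic observable in general Dobrushin domains, and the sub- and superharmonicity of the primitive of its square [S];
- a comparison with the harmonic measures of random walks modified at the boundary;
- four harmonic measure estimates, two of them in slit domains;
- two stopping-time arguments for the exploration path, one of them summed over dyadic scales.

Duminil-Copin, Sidoravicius and Tassion [DST] proved the theorem for all cluster weights $1\le q<4$. They first obtain crossing estimates away from the boundary, using a renormalisation argument and parafermionic observables, and then reach the boundary by a second moment argument. Stronger theorems, which allow rough boundaries and have longer proofs, are due to Chelkak, Duminil-Copin and Hongler [CDH], to Duminil-Copin, Manolescu and Tassion [DMT], and, on s-embeddings, to Chelkak and Wei [CW].

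### What is new

The contribution of this paper is the proof. We keep the variable $N$ of [DHN], but bound its second moment using only spin correlations in the free rectangle.

The probability that four points lie in one cluster is at most their four-spin correlation. Spin correlation bounds have been used in second moment arguments before, for instance in high dimensions [EGPS]. Here, however, the direct bound fails. Boundary correlations decay like $1/r$, so summing over all quadruples on a side of length $w$ gives order $w^2\log^2w$, whereas we need $w^2$.

Lemma 4 removes the logarithms. They do not appear when the four points lie in four disjoint intervals, and an elementary inequality reduces the problem to this case. The device is modelled on the broad–narrow argument of Bourgain and Guth [BG] in Fourier restriction theory. To my knowledge, its use for crossing estimates is new.

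As a result, none of the four ingredients listed above is needed, and neither is any earlier crossing estimate. The remaining input, Proposition 3, is classical in nature. We prove it from scratch in Section 4, so that no result from the exact solution of the model has to be quoted.

## 2. Preliminaries

We use three textbook facts, all of which can be found in [G].

**(F1) Edwards–Sokal coupling.** On a finite graph, let $\langle\cdot\rangle$ denote expectation for spins $\sigma_x\in\{\pm1\}$ with weight $\prod_{xy}(1+t\sigma_x\sigma_y)$, the product being over edges. Then $\langle\prod_{x\in S}\sigma_x\rangle$ is the $\phi^0$-probability that every cluster contains an even number of points of $S$. In particular,
$$\phi^0(x\leftrightarrow y)=\langle\sigma_x\sigma_y\rangle,\qquad 
\phi^0(x_1,\dots,x_4\text{ lie in one cluster})\le\langle\sigma_{x_1}\sigma_{x_2}\sigma_{x_3}\sigma_{x_4}\rangle .$$

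**(F2) Monotonicity and the Markov property.** On increasing events, $\phi^0\le\phi^\xi\le\phi^1$. Free connection probabilities can only decrease when the graph is replaced by a subgraph. Under $\phi^0$, given that the cluster of a fixed vertex has vertex set $C$, the configuration on the subgraph induced by the complement of $C$ has the free law of that subgraph.

**(F3) Self-duality.** Let $R$ be a rectangle. Under $\phi^1_R$, each edge along the boundary is open with probability $p$, independently of all other edges. The duals of the closed non-boundary edges form a configuration with law $\phi^0_{R^*}$, where $R^*$ is the grid whose vertices are the unit squares of $R$.

Now fix $\Lambda=\{1,\dots,w\}\times\{1,\dots,h\}$ with free boundary conditions. For $x,y\in\{1,\dots,w\}$, write $\sigma_x=\sigma_{(x,h)}$ for the spins of the top row, and set
$$G(x,y)=\langle\sigma_x\sigma_y\rangle,\qquad M(x,y)=\langle\sigma_{(x,1)}\sigma_{(y,h)}\rangle .$$
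Both are nonnegative by (F1).

**Proposition 3.**

(a) *For disjoint intervals $I,J\subset\{1,\dots,w\}$,*
$$\sum_{x\in I,\,y\in J}G(x,y)\le t^{-1}\sqrt{|I|\,|J|}.$$

(b) *For $x_1<x_2<x_3<x_4$,*
$$\langle\sigma_{x_1}\sigma_{x_2}\sigma_{x_3}\sigma_{x_4}\rangle\le G(x_1,x_2)G(x_3,x_4)+G(x_1,x_4)G(x_2,x_3).$$

(c) *We have*
$$\sum_{x,y}M(x,y)\ge\tfrac12\,w\,e^{-\pi h/w}.$$

## 3. From spin correlations to crossings

Let $\mathbb E$ denote expectation under $\phi=\phi^0_\Lambda$, and let $\mathsf{Top}$ and $\mathsf{Bot}$ be the top and bottom rows of $\Lambda$. Sums over $C$ run over all clusters.

**Lemma 4.** *There is an absolute constant $K$ such that*
$$\mathbb E\sum_C|C\cap\mathsf{Top}|^4\le Kw^2 .$$

*Proof.* Let $L=1296=16\cdot3^4$. The sum of $L$ numbers $z_1,\dots,z_L\ge0$ is at most 3 times the largest plus $L$ times the fourth largest. The fourth power of the fourth largest is at most the product of the four largest. Since $(\alpha+\beta)^4\le8\alpha^4+8\beta^4$, it follows that
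$$\Big(\sum_iz_i\Big)^4\le\frac L2\sum_iz_i^4+8L^4\sum_{i<j<k<l}z_iz_jz_kz_l. \tag{1}$$

Let $m_r$ be the maximum of $\mathbb E\sum_C|C\cap I|^4$ over intervals $I\subset\mathsf{Top}$ with at most $L^r$ vertices. Then $m_0=1$.

Split an interval with at most $L^{r+1}$ vertices into consecutive, possibly empty, intervals $I_1,\dots,I_L$ with at most $L^r$ vertices each. For $i<j<k<l$, (F1) and Proposition 3(a,b) give
$$\mathbb E\sum_C|C\cap I_i|\,|C\cap I_j|\,|C\cap I_k|\,|C\cap I_l|
\le\sum_{x\in I_i\times I_j\times I_k\times I_l}\langle\sigma_{x_1}\sigma_{x_2}\sigma_{x_3}\sigma_{x_4}\rangle
\le\frac{2L^{2r}}{t^2}\le12L^{2r}.$$
Apply (1) with $z_i=|C\cap I_i|$, sum over $C$, and take expectations. There are at most $L^4/24$ choices of $i<j<k<l$, so
$$m_{r+1}\le\tfrac12L^2m_r+4L^8L^{2r}.$$
By induction, $m_r\le8L^6L^{2r}$. The least $r\ge0$ with $L^r\ge w$ satisfies $L^r\le Lw$, so the lemma holds with $K=8L^8$. ∎

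**Proof of Theorem 2.** Let
$$N=\#\{(x,u)\in\mathsf{Bot}\times\mathsf{Top}:x\leftrightarrow u\}=\sum_CN_C,\qquad N_C=|C\cap\mathsf{Bot}|\,|C\cap\mathsf{Top}|.$$
Then $\mathcal C_v(\Lambda)=\{N>0\}$. By (F1) and Proposition 3(c), $\mathbb EN\ge\frac12we^{-\pi h/w}$.

We have $N_C^2\le\frac12\big(|C\cap\mathsf{Bot}|^4+|C\cap\mathsf{Top}|^4\big)$. Lemma 4 and the symmetry between top and bottom therefore give $\mathbb E\sum_CN_C^2\le Kw^2$.

For distinct clusters, conditioning on the cluster of $x$ and using (F2) gives
$$\phi(x\leftrightarrow u,\ y\leftrightarrow v,\ x\not\leftrightarrow y)\le\phi(x\leftrightarrow u)\,\phi(y\leftrightarrow v).$$
Summing over $x,y\in\mathsf{Bot}$ and $u,v\in\mathsf{Top}$ yields $\mathbb E\sum_{C\ne C'}N_CN_{C'}\le(\mathbb EN)^2$.

By the Cauchy–Schwarz inequality,
$$\phi(N>0)\ge\frac{(\mathbb EN)^2}{\mathbb E[N^2]}\ge\frac{(\mathbb EN)^2}{(\mathbb EN)^2+Kw^2}\ge\frac{e^{-2\pi h/w}}{1+4K}.$$
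This proves the theorem with $c=1/(1+4K)$. ∎

**Proof of Theorem 1.** Apply Theorem 2 with $w=n+1$ and $h=m+1$. By (F2),
$$\phi^\xi_R(\mathcal C_v(R))\ge\phi^0_R(\mathcal C_v(R))\ge c\,e^{-2\pi(\beta_2+1)}=:c_- .$$

For the upper bound, work under $\phi^1_R$. The grid $R^*$ has $n$ columns and $m$ rows. By (F3) and Theorem 2 rotated by a right angle, a dual path joins its first and last columns with probability at least $c\,e^{-2\pi/\beta_1}$. Choose such a path as a function of the non-boundary edges.

With conditional probability $(1-p)^2$, the left edge of its first square and the right edge of its last square are both closed. In that case there is no vertical open crossing. Hence
$$\phi^\xi_R(\mathcal C_v(R))\le\phi^1_R(\mathcal C_v(R))\le1-(1-p)^2c\,e^{-2\pi/\beta_1}=:c_+ .\qquad ∎$$

## 4. Proof of Proposition 3

We use the transfer matrix and Kaufman's anticommuting operators [K, SML]. Their relation to Smirnov's observable is explained in [HKZ]. Part (a) is a summed form of the $1/r$ decay of boundary correlations found by McCoy and Wu [MW]. We obtain it from an $\ell^2$ inequality similar in spirit to Lis's norm bound for the Kac–Ward matrix [L]. Part (b) follows from the Pfaffian formula of Groeneveld, Boel and Kasteleyn [GBK], whose four-point case we rederive.

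### 4.1 The transfer matrix

Consider real functions on $\{\pm1\}^w$ with the inner product $(F,F')=\sum_\sigma F(\sigma)F'(\sigma)$, and let $\mathbf 1$ be the constant function 1. Let $Z_j$ be multiplication by $\sigma_j$, and let $X_j$ flip the $j$-th argument of a function. These operators are symmetric involutions. We have $X_jZ_j=-Z_jX_j$, and all other pairs commute. Set
$$H=\prod_{j=1}^{w-1}(1+tZ_jZ_{j+1}),\qquad V=\prod_{j=1}^w(1+tX_j),\qquad T=H(VH)^{h-1}.$$

The operator $H$ multiplies by the weight of the horizontal edges in one row. Since $t=\frac{1-t}{1+t}$, the kernel of $V$ is proportional to $\prod_j(1+t\sigma_j\sigma'_j)$, the weight of the edges between two consecutive rows. Thus $T$ is symmetric, and
$$\big\langle F(\text{top row})\,F'(\text{bottom row})\big\rangle=\frac{(F,TF')}{(\mathbf 1,T\mathbf 1)}. \tag{2}$$

Define
$$A_j=Z_jX_1\cdots X_{j-1},\qquad B_j=Z_jX_1\cdots X_j\qquad(1\le j\le w).$$
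These $2w$ operators anticommute pairwise. Moreover $A_j^*=A_j$, $A_j^2=1$, $B_j^*=-B_j$ and $B_j^2=-1$. For $s,d\in\mathbb R^w$, put
$$\Psi(s,d)=\sum_{j=1}^w(a_jA_j+b_jB_j),\qquad\text{where } s=a+b,\quad d=a-b .$$
We use the coordinates $(a,b)$ and $(s,d)$ interchangeably. It follows directly that
$$\Psi(s,d)\mathbf 1=\sum_js_j\sigma_j,\qquad\Psi(s,d)^*=\Psi(d,s), \tag{3}$$
$$\Psi(s,d)\Psi(\tilde s,\tilde d)+\Psi(\tilde s,\tilde d)\Psi(s,d)=s\cdot\tilde d+d\cdot\tilde s. \tag{4}$$

Below, $\|\cdot\|$ is the Euclidean norm on $\mathbb R^w$ and $\|\cdot\|_\infty$ is the maximum norm.

**Lemma 5.** *We have*
$$V\Psi(s,d)=\Psi(ts,d/t)V,\qquad H\Psi(s,d)=\Psi(s',d')H,$$
*where*
$$a_j'=\sqrt2\,a_j+b_{j-1},\qquad b_j'=\sqrt2\,b_j+a_{j+1}\qquad(1\le j\le w), \tag{5}$$
*with the conventions*
$$b_0=-ta_1,\qquad a_{w+1}=-tb_w. \tag{6}$$
*Moreover,*
$$\|d'\|^2-t^2\|s'\|^2\ \ge\ t^2\|d\|^2-\|s\|^2. \tag{7}$$

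*Proof.* If $U^2=1$, then $(\sqrt2+U)(1-tU)=1+tU$. Hence, if $Y$ anticommutes with $U$,
$$(1+tU)\,Y=(\sqrt2\,Y+UY)(1+tU).$$

Among the $2w$ operators above, $U=X_j$ anticommutes with $A_j$ and $B_j$ and commutes with the rest. Also $UA_j=-B_j$ and $UB_j=-A_j$. So $V$ replaces $(a_j,b_j)$ by $(\sqrt2a_j-b_j,\ \sqrt2b_j-a_j)$, that is, $(s,d)$ by $(ts,d/t)$.

Likewise, $U=Z_jZ_{j+1}$ anticommutes with $B_j$ and $A_{j+1}$ and commutes with the rest. Also $UB_j=A_{j+1}$ and $UA_{j+1}=B_j$. This gives (5). The conventions (6) say that $a_1'=a_1$ and $b_w'=b_w$, which is correct because $A_1$ and $B_w$ commute with $H$.

For (7), put $P_j=a_j-a_{j+1}$ and $Q_j=b_{j-1}-b_j$. Using $1-t^2=2t$ and $1+t^2=2\sqrt2\,t$, and then substituting (5), we get
$$\begin{aligned}
\frac{(d_j')^2-t^2(s_j')^2-t^2d_j^2+s_j^2}{2t}
&=a_j^2+b_j^2+(a_j')^2+(b_j')^2+2\sqrt2\,(a_jb_j-a_j'b_j')\\
&=(\sqrt2P_j+Q_j)^2+Q_j^2+(a_j^2-a_{j+1}^2)+(b_j^2-b_{j-1}^2).
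\end{aligned}$$
Sum over $j$. By (6), the last two brackets telescope to $(1-t^2)(a_1^2+b_w^2)\ge0$. ∎

### 4.2 Proof of (a) and (b)

Let $d^\circ\in\mathbb R^w$. Moving $\Psi(0,d^\circ)$ through the factors of $T$ one at a time gives
$$T\,\Psi(0,d^\circ)=\Psi(s,d)\,T,$$
where $(s,d)$ depends linearly on $d^\circ$.

A $V$-step sends $(s',d')$ to $(ts',d'/t)$. Hence the left side of (7) for one $H$-step equals the right side of (7) for the next. Chaining these inequalities gives
$$\|d\|^2-t^2\|s\|^2\ge t^2\|d^\circ\|^2 .$$
In particular, the map $d^\circ\mapsto d$ is injective, and so it is onto $\mathbb R^w$. Also $\Psi(0,d^\circ)\mathbf 1=0$ by (3). We have shown:

> For every $d\in\mathbb R^w$ there is $s\in\mathbb R^w$ with $\|s\|\le\|d\|/t$ and $\Psi(s,d)T\mathbf 1=0$.

For such a pair, (2) gives $\langle\Psi(s,d)^*F\rangle=0$ for every function $F$ of the top row. Take $F=\sigma_S=\prod_{i\in S}\sigma_i$, and set $\varepsilon_j=(-1)^{\#\{i\in S:\ i<j\}}$. Then $A_j\sigma_S=\varepsilon_j\sigma_j\sigma_S$. The function $B_j\sigma_S$ is the same, with an extra minus sign when $j\in S$. Therefore
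$$\sum_{j\in S}\varepsilon_js_j\langle\sigma_j\sigma_S\rangle+\sum_{j\notin S}\varepsilon_jd_j\langle\sigma_j\sigma_S\rangle=0. \tag{8}$$
For $S=\{x\}$, this reads
$$s_x=\sum_{j>x}G(x,j)\,d_j-\sum_{j<x}G(x,j)\,d_j. \tag{9}$$

To prove (a), we may assume that $I$ lies to the left of $J$. Let $d$ be the indicator vector of $J$. By (9),
$$\sum_{x\in I,\,y\in J}G(x,y)=\sum_{x\in I}s_x\le\sqrt{|I|}\,\|s\|\le t^{-1}\sqrt{|I|\,|J|}.$$

To prove (b), let $d$ be the indicator vector of $\{x_4\}$. By (9), $s_x=G(x,x_4)$ for $x<x_4$. Then (8) with $S=\{x_1,x_2,x_3\}$ becomes
$$\langle\sigma_{x_1}\sigma_{x_2}\sigma_{x_3}\sigma_{x_4}\rangle=G(x_1,x_4)G(x_2,x_3)-G(x_2,x_4)G(x_1,x_3)+G(x_3,x_4)G(x_1,x_2).$$
Since $G\ge0$, this gives (b). ∎

### 4.3 Proof of (c)

We exhibit one slowly decaying eigenvector of the recursion in Lemma 5 and insert it into (4).

**Step 1: the eigenvector.** For $k\in(0,\pi/w]$, define $\lambda\in(0,1)$ and $\theta\ge0$ by
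$$\lambda+\lambda^{-1}=4-2\cos k,\qquad\theta=\frac{\sin k}{\sqrt2-\cos k-\lambda t}.$$
The denominator equals $(1-\cos k)+t(1-\lambda)$, which is positive. Since $2-\cos k\le\cosh k$, we have $\lambda\ge e^{-k}\ge e^{-\pi/w}$.

The equation for $\lambda$ is equivalent to $(\sqrt2+\cos k-\lambda/t)(\sqrt2-\cos k-\lambda t)=\sin^2k$. Hence
$$\theta\sin k=\sqrt2+\cos k-\lambda/t. \tag{10}$$

For $0\le j\le w+1$, set
$$y_j=j-\tfrac{w+1}2,\qquad s_j=\cos ky_j,\qquad d_j=-\theta\sin ky_j,$$
and let $a_j=(s_j+d_j)/2$ and $b_j=(s_j-d_j)/2$.

We choose $k$ so that (6) holds. Since $b_j=a_{w+1-j}$, both conditions in (6) are equivalent to the vanishing of
$$D(k):=2(a_{w+1}+tb_w)=\cos ky_{w+1}+t\cos ky_w-\theta\,(\sin ky_{w+1}-t\sin ky_w).$$
As $k\to0$ we have $\lambda\to1$. Then $\theta\sin k\to0$ by (10), and so $D(k)\to1+t>0$. At $k=\pi/w$,
$$D(k)=-(1-t)\big(\sin\tfrac k2+\theta\cos\tfrac k2\big)<0 .$$
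By continuity, we may fix $k\in(0,\pi/w)$ with $D(k)=0$.

Now (5), the addition formulas, (10) and the definition of $\theta$ give, for $1\le j\le w$,
$$\begin{aligned}
s_j'&=\sqrt2s_j+\tfrac{s_{j+1}+s_{j-1}}2+\tfrac{d_{j+1}-d_{j-1}}2=(\sqrt2+\cos k-\theta\sin k)\cos ky_j=\lambda s_j/t,\\
d_j'&=\sqrt2d_j-\tfrac{d_{j+1}+d_{j-1}}2-\tfrac{s_{j+1}-s_{j-1}}2=\big(\sin k-(\sqrt2-\cos k)\theta\big)\sin ky_j=\lambda t\,d_j .
\end{aligned}$$

From now on, $s$ and $d$ denote the vectors indexed by $1\le j\le w$. They are spread out:
$$\|s\|^2\ge\tfrac w3\|s\|_\infty^2,\qquad\|d\|^2\ge\tfrac w3\|d\|_\infty^2. \tag{11}$$
This is trivial for $w=1$. For $w\ge2$, note that $|ky_j|\le\pi|y_j|/w<\pi/2$. Thus $\|s\|^2\ge\sum_j\cos^2(\pi y_j/w)=w/2$, while $\|s\|_\infty\le1$. Concavity of the sine gives $|d_j|\ge\|d\|_\infty|y_j|/y_w$, and $\sum_jy_j^2=w(w^2-1)/12\ge wy_w^2/3$. This proves (11).

**Step 2: an exact identity.** Put $\Phi=\Psi(s,d)$ and $\Gamma=\Psi(s/t,td)$. By Step 1 and Lemma 5, $H\Phi=\lambda\Gamma H$ and $V\Gamma=\Phi V$. Iterating, and then taking adjoints, we obtain
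$$T\Phi=\lambda^h\,\Gamma T,\qquad T\Gamma^*=\lambda^{-h}\,\Phi^*T .$$
Consequently,
$$\big(\mathbf 1,T(\Phi\Gamma^*+\Gamma^*\Phi)\mathbf 1\big)=\lambda^h(\Gamma^*\mathbf 1,T\Gamma^*\mathbf 1)+\lambda^{-h}(\Phi\mathbf 1,T\Phi\mathbf 1).$$
By (3) and (4),
$$\Phi\mathbf 1=\sum_js_j\sigma_j,\qquad\Gamma^*\mathbf 1=t\sum_jd_j\sigma_j,\qquad\Phi\Gamma^*+\Gamma^*\Phi=\frac{\|s\|^2+t^2\|d\|^2}{t}.$$
Divide by $(\mathbf 1,T\mathbf 1)$ and use (2). Since $M\ge0$ and $\lambda<1$,
$$\frac{\|s\|^2+t^2\|d\|^2}{t}=\sum_{x,y}\big(\lambda^ht^2d_xd_y+\lambda^{-h}s_xs_y\big)M(x,y)\le\lambda^{-h}\big(\|s\|_\infty^2+t^2\|d\|_\infty^2\big)\sum_{x,y}M(x,y).$$
Together with (11), this gives
$$\sum_{x,y}M(x,y)\ge\frac{w\lambda^h}{3t}\ge\tfrac12\,w\,e^{-\pi h/w}.$$
This proves (c), and completes the proofs of Theorems 1 and 2. ∎
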